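# Crossing Numbers of Outer Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an outer drawing of a bipartite graph, one vertex class lies on the boundary of the drawing area. We determine the optimal constant in the crossing lemma for these drawings. With $k$ outer vertices, $n$ inner vertices and $m$ edges, where $k+n\ll m\ll kn$, the least possible number of crossings is $(1+o(1))\,m^3/(12kn)$.

The underlying inequality also holds on the annulus and on the Möbius band, and it gives the exact minimum for $K_{k,n}$ on the Möbius band. On the torus, it solves Turán's brick factory problem, for all $k$ and $n$, among the drawings in which one vertex class lies on an uncrossed noncontractible curve. The minimum is $\sum_{a,b\ge1}\max(0,\,kn-2ak-2bn)$, which matches the leading term of the upper bound of Guy and Jenkyns from 1969. We do not settle the toroidal problem for unrestricted drawings.

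## 1 Introduction

The crossing lemma [2, 13] states that a graph with $N$ vertices and $m\gg N$ edges has at least $c\,m^3/N^2$ crossings in every drawing. Pach, Spencer, and Tóth [16] showed that the best constant converges in the range $N\ll m\ll N^2$. Czabarka, Reiswig, Székely, and Wang [7] did the same for bipartite graphs. Neither limit is known.

Following the recent proofs of the Harary–Hill and Zarankiewicz conjectures [15], the lower bounds were raised to $2/27$ for all graphs and to $4/27$ for bipartite graphs [6]. Crossing lemmas have also been tailored to two-layer drawings [4] and to convex drawings [17]. Lepsveridze and Solé-Pi [14] found the optimal constant for a class of geodesic drawings on the sphere.

A related problem is the crossing number of $K_{k,n}$ on the torus. Guy and Jenkyns [9] proved the upper bound $\frac16\binom{k-1}{2}\binom{n-1}{2}$ and determined the value for $k=3$. Ho [10] determined it for $k=4$. For complete graphs in the plane, exact results for all $n$ were first obtained for drawings whose vertices lie on an uncrossed curve [1].

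We study both problems under a restriction that concerns only one vertex class. It was introduced by Cardinal and Felsner [5], who characterized the crossing patterns of the resulting *outer drawings* of $K_{k,n}$. They remarked that minimizing crossings in this model is easy for complete bipartite graphs. We show that the model has a sharp answer in two further settings: for graphs that are not complete, and on surfaces other than the disc.

**Definitions.** Throughout, $G$ is a simple bipartite graph with $m$ edges and vertex classes $P$ and $V$, where $|P|=k\ge1$ and $|V|=n\ge1$. All drawings are *simple*: two edges have at most one common point, which is a shared endpoint or a proper crossing. The usual uncrossing argument shows that this is no restriction when crossings are minimized. We write $\operatorname{cr}(D)$ for the number of crossing pairs of edges in a drawing $D$.

Let $\Sigma$ be a compact surface with boundary. In an *outer drawing* of $G$ on $\Sigma$, the vertices of $P$ lie on the boundary of $\Sigma$, and the rest of the drawing lies in the interior. The vertices of $P$ are *outer*, and those of $V$ are *inner*. The *star* of $v\in V$ is the union of its edges, and the neighbors of $v$ are the *leaves* of the star.

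A *spine* of a drawing on a closed surface is a simple closed curve that contains $P$ and is otherwise disjoint from the drawing. No condition is placed on the positions of the vertices of $V$.

With $x_+=\max(x,0)$, we put
$$F(k,n,m)=\sum_{a\ge1}\sum_{b\ge1}(m-ak-2bn)_+ .$$
The summand is nonincreasing in $a$ and $b$. Comparison with its integrals over $[1,\infty)^2$ and $[0,\infty)^2$ therefore gives
$$\frac{(m-k-2n)_+^3}{12kn}\ \le\ F(k,n,m)\ \le\ \frac{m^3}{12kn}. \tag{1}$$

**Results.** In Section 2 we assign a *depth* to each edge, and we bound the number of crossings between two stars by the depths of their edges. Counting crossings between pairs of stars goes back to Zarankiewicz [20] and Kleitman [12], who consider stars with the same leaves. The new point is a bound for arbitrary sets of leaves that can be summed without loss.

In Section 3 we deduce that every outer drawing on the disc has at least $F(k,n,m)$ crossings, and that the constant $1/12$ in (1) is optimal.

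In Section 4 we extend the inequality to the annulus and the Möbius band, and show that drawings of $K_{k,n}$ attain it.

In Section 5 we turn to drawings with a spine. On the sphere their optimal crossing lemma constant is $1/6$. On the torus, the least number of crossings in a drawing of $K_{k,n}$ with a noncontractible spine is exactly $F(2k,n,kn)$. The same holds on the Klein bottle when $n$ is even.

## 2 Outer Drawings with $n=2$

Consider an outer drawing on the disc, and fix a boundary point $o\notin P$, the *root*. For an edge $vp$ with $v\in V$, the points $o$ and $p$ split the boundary into two open arcs. Count the neighbors of $v$ on each arc. The *depth* $d(vp)$ is the smaller of the two counts.

Read along the boundary from $o$, the depths in a star are $0,1,2,\dots,2,1,0$. This gives the following.

**Observation 1.** For every $b\ge1$, an inner vertex $v$ has exactly $(\deg v-2b)_+$ edges of depth at least $b$.

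**Lemma 2 (Pair rule).** *Let $s,t$ be distinct inner vertices of an outer drawing on the disc, with sets of neighbors $S$ and $T$. The number of crossings between their stars is at least*
$$\sum_{x\in S\cap T}\min\{d(sx),\,d(tx)\}.$$

*Proof.* Write $\mu(x)=\min\{d(sx),d(tx)\}$. If $|S|\le2$, all terms vanish, so assume $|S|\ge3$.

The star of $s$ cuts the disc into $|S|$ sectors. Choose a boundary point $z\notin S\cup T\cup\{o\}$ in the sector that contains $t$. Walk clockwise from $z$ until $\lceil |S|/2\rceil$ points of $S$ have been passed. Place a point $z'$ immediately after the last of them, before any further point of $S\cup T\cup\{o\}$.

The points $z$ and $z'$ split the boundary into two arcs. Call the one containing $o$ the *upper* arc, and the other the *lower* arc. Order each arc from $z'$ to $z$. An *inversion* is a pair $(q,p)\in T\times S$ of points on the same arc with $q<p$.

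**Claim.** The two stars have at least as many crossings as there are inversions.

Fix $q\in T$, and let $c$ be the number of inversions $(q,p)$. So $c$ counts the points of $S$ on the open arc from $q$ to $z$ that avoids $z'$. The choice of $z'$ gives $c\le\lfloor |S|/2\rfloor$. The other open arc from $q$ to $z$ contains the whole upper arc or the whole lower arc. Hence it contains $c'\ge\lfloor |S|/2\rfloor$ points of $S$.

The edge $tq$ starts in the sector of $z$ and ends in a sector whose closure contains $q$. Each crossing with the star of $s$ takes it to a neighboring sector. It therefore has at least $\min(c,c')=c$ such crossings. Summing over $q$ proves the claim. △

It remains to find $\sum_{x\in S\cap T}\mu(x)$ inversions. On the upper arc, let $\alpha$ be the number of points of $S$ after $o$, and let $\beta$ be the number of points of $T$ before $o$.

**The upper arc.** Let $x\in S\cap T$ lie on this arc.

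- If $x>o$, assign to $x$ the inversions $(q,x)$ with $o<q<x$. There are at least $d(tx)$ of them.
- If $x<o$, assign to $x$ the inversions $(x,p)$ with $x<p<o$. There are at least $d(sx)$ of them.

Each such $x$ receives at least $\mu(x)$ inversions, and no inversion is assigned twice. The $\alpha\beta$ inversions $(q,p)$ with $q<o<p$ are still unassigned.

**The lower arc.** Let $x_1<\dots<x_r$ be the points of $S\cap T$ on this arc, and put $u=\min(\alpha,r)$.

- For $i\le u$, assign to $x_i$ all inversions $(q,x_i)$. Counting the points of $T$ on the arc from $o$ through $z'$ to $x_i$ shows that there are at least $d(tx_i)-\beta$ of them.
- For $j>u$, assign to $x_j$ all inversions $(x_j,p)$. Counting the points of $S$ on the arc from $o$ through $z$ to $x_j$ shows that there are at least $d(sx_j)-\alpha$ of them.

An inversion of the first kind has both entries at most $x_u$, and one of the second kind has both entries at least $x_{u+1}$. So again no inversion is assigned twice. The $u(r-u)$ inversions $(x_i,x_j)$ with $i\le u<j$ are still unassigned.

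Altogether, the number of inversions exceeds $\sum_x\mu(x)$ by at least
$$\alpha\beta+u(r-u)-\beta u-\alpha(r-u)=(\alpha-u)(\beta-r+u).$$
This is $0$ if $u=\alpha$. If $u=r$, it equals $(\alpha-r)\beta\ge0$. ∎

## 3 Outer Drawings with arbitrary $n$

### 3.1 The lower bound

We sum the pair rule one depth at a time. For each depth we use the following convexity estimate. It plays the same role in the treatment of $K_{3,n}$ on surfaces [9, 18].

**Observation 3.** Let $N_1,\dots,N_K$ be nonnegative integers with sum at least $M$. Then
$$\sum_{i=1}^K\binom{N_i}{2}=\sum_{a\ge1}\sum_{i=1}^K(N_i-a)_+\ \ge\ \sum_{a\ge1}(M-aK)_+ .$$
Equality holds if the sum is $M$ and any two of the $N_i$ differ by at most one. Indeed, for each $a$ the numbers $N_i-a$ are then all nonnegative or all nonpositive.

**Theorem 4 (Crossings in outer drawings).** *Every outer drawing $D$ of $G$ on the disc satisfies*
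$$\operatorname{cr}(D)\ \ge\ \sum_{1\le b<k/2}\ \sum_{a\ge1}\bigl(m-2bn-a(k-2b)\bigr)_+\ \ge\ F(k,n,m).$$

*Proof.* Let $N_b(p)$ be the number of edges of depth at least $b$ at the outer vertex $p$. The minimum of two depths is the number of integers $b\ge1$ that are at most both of them. Summing Lemma 2 over all pairs of inner vertices therefore gives
$$\operatorname{cr}(D)\ \ge\ \sum_{b\ge1}\sum_{p\in P}\binom{N_b(p)}{2}. \tag{2}$$
By Observation 1,
$$\sum_{p\in P}N_b(p)=\sum_{v\in V}(\deg v-2b)_+\ \ge\ m-2bn. \tag{3}$$

List $P$ along the boundary, starting from $o$. Then $N_b(p)=0$ for the first $b$ and the last $b$ vertices. For each $b<k/2$, apply Observation 3 to the remaining $k-2b$ vertices. This proves the first inequality.

For $b\ge k/2$ we have $m-2bn\le0$, so these values of $b$ contribute nothing to $F$. The second inequality now holds term by term. ∎

For $G=K_{k,n}$, the first bound equals $\binom n2\lfloor (k-1)^2/4\rfloor$. This is the exact minimum noted in [5].

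### 3.2 The optimal constant

**Theorem 5 (Sharp crossing lemma for outer drawings).** *Suppose that $m/(k+n)\to\infty$ and $m/(kn)\to0$. Among all outer drawings on the disc with $k$ outer vertices, $n$ inner vertices and $m$ edges, the least number of crossings is*
$$(1+o(1))\,\frac{m^3}{12kn}.$$

*Proof.* The lower bound follows from Theorem 4 and (1).

For the upper bound, put
$$h=\lfloor k/2\rfloor,\qquad w=\lceil m/(2n)\rceil,\qquad L=h-w+1 .$$
The assumptions give $w\sim m/(2n)$, $\ L\sim h\sim k/2$, and $wn/L\sim m/k\to\infty$.

Draw in the rectangle $[0,h+1]\times[-1,1]$. The outer vertices are the points $(c,\pm1)$ for $c=1,\dots,h$, together with an isolated vertex if $k$ is odd. Place the inner vertices $v_1,\dots,v_n$ from left to right on the horizontal axis.

The *window* of $v_i$ consists of $w$ consecutive integers, the first of which is $\lceil iL/n\rceil$. Join $v_i$ by straight segments to $(c,1)$ and $(c,-1)$ for every $c$ in its window. This gives $2wn\ge m$ edges.

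Let $i<j$. The edge from $v_i$ to $(c,1)$ crosses the edge from $v_j$ to $(c',1)$ exactly if $c'<c$. Since the windows move to the right, both $c$ and $c'$ then lie in both windows. The same holds in the lower half. Hence the number of crossings is
$$2\sum_{c'<c}\binom{N(c',c)}{2},$$
where $N(c',c)$ is the number of windows containing both $c'$ and $c$.

If $c-c'=w-r$ with $1\le r<w$, such a window has at most $r$ possible starting points, and these are consecutive. So $N(c',c)\le rn/L+1$. The number of crossings is thus at most
$$h\sum_{r=1}^{w-1}\Bigl(\frac{rn}{L}+1\Bigr)^2\ \le\ \frac{hL}{3n}\Bigl(\frac{wn}{L}+1\Bigr)^3=(1+o(1))\,\frac{m^3}{12kn}.$$
Deleting the surplus edges completes the proof. ∎

## 4 Outer Drawings on the annulus and the Möbius band

On these surfaces, two stars with the same leaves can have fewer crossings than on the disc. The pair rule remains valid if we put the root at infinity in the universal cover.

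### 4.1 The lower bound

**Theorem 6.** *Let every component of $\Sigma$ be a disc, an annulus, or a Möbius band. Then every outer drawing of $G$ on $\Sigma$ has at least $F(k,n,m)$ crossings.*

*Proof.* It suffices to define depths on each component so that Observation 1 and the pair rule hold. Then (2) and (3) follow as before, and Observation 3 with $K=k$ gives the bound. Discs were treated in Section 2.

The universal cover of any other component is the strip $\mathbb R\times[-1,1]$. Its deck group is generated by $(x,y)\mapsto(x+1,y)$ for the annulus, and by $(x,y)\mapsto(x+1,-y)$ for the Möbius band.

Order the boundary of the strip linearly: first the upper line from left to right, then the lower line from right to left. Every deck transformation preserves or reverses this order.

A star is an embedded tree, so each of its lifts projects homeomorphically onto it. For an edge $vp$, take a lift of the star of $v$, and let $\tilde p$ be its leaf over $p$. Count the leaves of this lift before $\tilde p$ and those after $\tilde p$. Define $d(vp)$ as the smaller count. This does not depend on the lift, and Observation 1 holds.

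Now let $s\ne t$ be inner vertices in the component, and fix a lift $A$ of the star of $s$. Every common point of the stars of $s$ and $t$ has exactly one preimage on $A$. That preimage lies on exactly one lift $B$ of the star of $t$. So both the crossings and the common leaves of the two stars are partitioned among the pairs $(A,B)$.

Each such pair lies in a rectangle $[-R,R]\times[-1,1]$, where it forms an outer drawing on a disc. With the root $(-R,0)$, the depths of Section 2 agree with those just defined. Applying Lemma 2 to each pair $(A,B)$ and summing over $B$ proves the pair rule for $s$ and $t$. ∎

### 4.2 Complete bipartite graphs

The following periodic version of the drawing in Section 3.2 will be used twice. Each half of it follows the pattern of the cylindrical drawings studied by Richter and Thomassen [19].

**The strip drawing.** For each $j\in\mathbb Z$, mark the two boundary points $(j,1)$ and $(j-k/2,-1)$ of the strip. Give both the label $j \bmod k$. Fix a rational *spacing* $\sigma>0$ and an irrational number $\varepsilon$. For every $u\in\varepsilon+\sigma\mathbb Z$, place an inner vertex at $(u,0)$. Join it by straight segments to all marked points whose abscissa lies in the window $(u,\,u+k/2)$.

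This drawing has the following properties.

1. The upper leaves of a star have $u<j<u+k/2$, and its lower leaves have $u+k/2<j<u+k$. So each star has exactly one leaf of each label. It has $\lfloor k/2\rfloor$ leaves on one line and $\lceil k/2\rceil$ on the other.
2. Two stars whose centers are at distance at least $k/2$ are disjoint.
3. Call two marked points on the same line at distance $b$ a *$b$-pair*. As in Section 3.2, the crossings of two stars correspond bijectively to the $b$-pairs, with $1\le b<k/2$, whose points are leaves of both stars.
4. For $1\le b<k/2$, each star contains exactly $k-2b$ of the $b$-pairs. The number of stars containing a given $b$-pair is $(k/2-b)/\sigma$, rounded up or down.

**Theorem 7 (Outer drawings of $K_{k,n}$ on the Möbius band).** *For all $k$ and $n$, the least number of crossings in an outer drawing of $K_{k,n}$ on the Möbius band is*
$$F(k,n,kn)=\sum_{a,b\ge1}(kn-ak-2bn)_+ .$$
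*For even $k$, the same holds on the annulus.*

*Proof.* The lower bound is Theorem 6.

Take the strip drawing with $\sigma=k/(2n)$. The glide reflection $(x,y)\mapsto(x+k/2,-y)$ preserves the drawing and the labels. The quotient is a Möbius band with $k$ outer and $n$ inner vertices. By properties 1 and 2, it carries a drawing of $K_{k,n}$ in which every star is embedded.

This drawing is simple. Two crossing edges end at distinct leaves of one star, so their outer endpoints have distinct labels. Moreover, an edge in the strip crosses only stars whose window contains its outer endpoint. The lifts of a given star have disjoint windows, so the edge crosses at most one of them.

For each $b<k/2$ there are $k$ orbits of $b$-pairs. Let $N_1,\dots,N_k$ be the numbers of stars containing a representative of each orbit. By property 4, these numbers sum to $n(k-2b)$ and differ by at most one. By property 3 and the equality case of Observation 3, the $b$-pairs account for
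$$\sum_{i=1}^k\binom{N_i}{2}=\sum_{a\ge1}\bigl(n(k-2b)-ak\bigr)_+$$
crossings. Summing over $b$ gives $F(k,n,kn)$.

For even $k$, ignore the labels and take the quotient by the horizontal translation by $k/2$. This is an annulus with $k/2$ outer vertices on each boundary circle. Every star reaches each of them exactly once, and the rest of the argument is unchanged. ∎

## 5 Drawings with a spine

Cutting a surface along a spine produces an outer drawing in which every vertex of $P$ appears twice.

**Theorem 8 (Crossings in drawings with a spine).** *Let $D$ be a drawing of $G$ on the sphere with a spine, or on the torus or the Klein bottle with a noncontractible spine. Then*
$$\operatorname{cr}(D)\ \ge\ F(2k,n,m)\ \ge\ \frac{(m-2k-2n)_+^3}{24kn}.$$

*Proof.* Cut the surface along the spine. The sphere falls into two discs, and the torus becomes an annulus. The Klein bottle becomes an annulus, a Möbius band, or two Möbius bands.

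Each vertex of $P$ yields two boundary points, and each of its edges ends at one of them. We obtain an outer drawing of a simple bipartite graph with $2k$ outer vertices, $n$ inner vertices and $m$ edges, with the same crossings as $D$. Now apply Theorem 6 and (1). ∎

**Corollary 9 (Sharp crossing lemma with a spine).** *Suppose that $m/N\to\infty$ and $m/N^2\to0$. Among all drawings on the sphere with a spine, of bipartite graphs with $N$ vertices and $m$ edges, the least number of crossings is*
$$(1+o(1))\,\frac{m^3}{6N^2}.$$

*Proof.* The lower bound follows from Theorem 8 and $4kn\le N^2$.

For the upper bound, take $k=\lfloor N/2\rfloor$ and $n=\lceil N/2\rceil$. Distribute the inner vertices and the edges as evenly as possible between two discs. Use the drawing of Theorem 5 in each disc, and glue the discs so that their outer vertices are identified. The number of crossings is
$$(2+o(1))\,\frac{(m/2)^3}{12k(n/2)}=(1+o(1))\,\frac{m^3}{6N^2}. \qquad ∎$$

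**Theorem 10 (The brick factory on the torus, with a spine).** *For all $k$ and $n$, the least number of crossings in a drawing of $K_{k,n}$ on the torus with a noncontractible spine is*
$$T(k,n)=\sum_{a,b\ge1}(kn-2ak-2bn)_+ .$$
*For even $n$, the same holds on the Klein bottle.*

*Proof.* We have $T(k,n)=F(2k,n,kn)$, so the lower bound is Theorem 8.

For the torus, take the strip drawing with $\sigma=k/n$, and its quotient by the horizontal translation by $k$. This is an annulus with $n$ inner vertices, in which every label occurs once on each boundary circle. Glue the circles by $(x,1)\sim(x-k/2,-1)$, which identifies the points with equal labels.

The result is a drawing of $K_{k,n}$ on the torus, and the glued circle is a noncontractible spine. The drawing is simple for the reasons given in the proof of Theorem 7.

For each $b<k/2$ there are now $2k$ orbits of $b$-pairs. The corresponding numbers of stars again sum to $n(k-2b)$ and differ by at most one. Hence the drawing has
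$$\sum_{1\le b<k/2}\ \sum_{a\ge1}\bigl(n(k-2b)-2ak\bigr)_+=T(k,n)$$
crossings.

For the Klein bottle, glue two copies of the drawing of $K_{k,n/2}$ from Theorem 7 along the boundaries of their Möbius bands. This gives $2F(k,n/2,kn/2)=T(k,n)$ crossings. ∎

The function $T$ is symmetric, so the minimum does not depend on which class lies on the spine. By (1), $T(k,n)\sim k^2n^2/24$ as $k,n\to\infty$. An upper bound with this leading term is due to Guy and Jenkyns [9]. Theorem 10 shows that no drawing with a noncontractible spine improves it.

For small $k$ the formula reads
$$T(3,n)=\sum_{a\ge1}(n-6a)_+=\Bigl\lfloor\frac{(n-3)^2}{12}\Bigr\rfloor,\qquad T(4,n)=\sum_{a\ge1}(2n-8a)_+ .$$
These are the unrestricted toroidal crossing numbers found in [9] and [10].

## 6 Open problems

Our lower bounds need the spine. An arbitrary drawing becomes an outer drawing if we remove a small disc next to each vertex of $P$. But the deck group of the resulting surface is in general a nonabelian free group. It fixes no point at infinity, so there is no invariant root, and the depths of Section 4 are not defined.

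**Problem 1.** Is the toroidal crossing number of $K_{k,n}$ equal to $T(k,n)$ for all $k$ and $n$?

By [6] and the drawings of Corollary 9, the optimal constant in the crossing lemma for bipartite graphs lies between $4/27$ and $1/6$. The ratio of these bounds is $8/9$. The earlier lower bounds came from edge densities of drawings with few crossings per edge [3, 11].

**Problem 2.** Is the optimal constant for bipartite graphs equal to $1/6$?

A positive answer would settle Problem 1 asymptotically for $k=n$, by lifting a toroidal drawing to the plane. Applied to a random bipartition of an arbitrary graph, it would also raise the general constant from $2/27$ to $1/12$. This is close to the value $8/(9\pi^2)$ attained by geodesic drawings on the sphere [8].
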